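\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Cross-Convolution Relations for Calibrationless Parallel Imaging:\\ Near-Optimal Sampling and Robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

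\begin{document}
\maketitle

\begin{abstract}
In parallel magnetic resonance imaging, an unknown image is multiplied by $M$ unknown smooth coil sensitivities, and the Fourier transforms of the products are measured on one common set of frequencies. Calibrationless methods fill in the missing frequencies without a fully sampled calibration region. They have been in use for more than a decade, but to our knowledge none has a recovery guarantee for general images.

We prove such a guarantee for nuclear norm minimization over a block convolution matrix. For an arbitrary image with $L$ pixels and generic sensitivities with $K$ Fourier coefficients each, $(L/\min\{M,K\}+K)\operatorname{polylog}(ML)$ random frequencies give exact recovery, and the recovery is stable under noise. Up to the logarithmic factor, no method can use fewer. The sampling density depends on the image through its leverage scores, and it can be uniform when the pixels carry random signs. A second theorem covers every coil array whose sensitivities do not vanish simultaneously, once the resolution is high enough.
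\end{abstract}

\noindent\textbf{Key words.} parallel imaging, blind deconvolution, structured matrix completion, random matrices

\smallskip
\noindent\textbf{AMS subject classifications.} 15A83, 15B52, 94A08, 94A12

\section{Introduction}

This paper determines, up to logarithmic factors, how many measurements calibrationless parallel imaging requires. An object is observed by $M$ receiver coils. Each coil sees the image multiplied by its own smooth sensitivity map and records Fourier coefficients of this product, at frequencies that are the same for all coils. Neither the image nor the maps are known. Scan time grows with the number of frequencies visited, so one wants to recover the $M$ products from a small fraction of them. This is the basic inverse problem of accelerated magnetic resonance imaging (MRI) \cite{sense,grappa}.

In the Fourier domain, each product is the convolution of a common source with a short filter. We therefore face a multichannel blind deconvolution problem in which most of the outputs are missing \cite{uecker,jacob}. With complete data, the cross-convolution method \cite{xu,evam} finds the filters from linear relations between pairs of outputs. Evaluating even one such relation requires a fully sampled block as large as the filter, and this is what a calibration region provides.

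Calibrationless methods \cite{sake,ploraks,aloha} dispense with that region. They arrange the data in a structured matrix, which the relations force to have low rank, and complete this matrix. They work well in experiments. As far as we know, it has remained open whether any efficient method provably recovers a general, nonsparse image in this setting, and how much undersampling is possible.

Our main contribution is an answer to both questions. For $L$ pixels and generic sensitivities with $K$ Fourier coefficients, a semidefinite program recovers all the coil images from
\[
\Big(\frac{L}{\min\{M,K\}}+K\Big)\operatorname{polylog}(ML)
\]
random frequencies. The first term is necessary even if the sensitivities are known, and the second even if the image is known. In the usual regime $M\le K\le L/M$, the achievable acceleration is thus the number of coils, up to logarithms. The image need not be sparse, it may vanish on any set, and no condition number enters. For a fixed, nonrandom coil array, the role of $M$ is played by the reciprocal of the largest eigenvalue of a normalized coil covariance matrix.

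The idea comes from the analysis of passive imaging by Lee, Krahmer, and Romberg \cite{lkr}. Commutativity of convolution gives relations among the outputs that do not involve the source, and a generic channel model makes these relations well conditioned. In \cite{lkr} this produces a spectral gap that isolates a single null vector. We cannot evaluate the relations, so we use the whole null space instead. We show that it is so large and evenly spread that a filter bank with a single tap lies, on average, within squared distance about $1/\min\{M,K\}$ of it. We then show that this squared distance is a sufficient sampling rate, up to logarithms and a term that depends only on the image.

\subsection*{Related work}

SENSE \cite{sense} and the compressed sensing theory of \cite{chun} assume known sensitivities. GRAPPA \cite{grappa}, ESPIRiT \cite{espirit}, and MOCCA \cite{mocca} learn what they need from a fully sampled region. The structured low-rank approach is due to the authors of SAKE \cite{sake}, P-LORAKS \cite{ploraks}, and ALOHA \cite{aloha}; see \cite{jacob} for a survey. The program studied here is the convex form of that approach, and we claim only its analysis. The closest guarantee we know for unknown sensitivities is that of Ni and Strohmer \cite{ni}. It uses lifting and mixed-norm minimization and rests on transform sparsity of the image. The bounds of \cite{lkr} require all output samples.

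Guarantees for structured matrix completion are available for sums of few exponentials \cite{chenchi,ye,zhang} and for piecewise constant images \cite{ongie}. There the low rank comes from the simplicity of the signal. Here each channel by itself may be an arbitrary vector in $\C^L$, and the low rank comes only from the coupling between channels. All $M$ channels are also missing at the same frequencies, so the individual entries are not sampled independently.

Several ingredients of our proof are borrowed. The dual certificate is built by the golfing scheme of Gross \cite{gross}, in the form given for Hankel matrices by Chen and Chi \cite{chenchi}. Tracking several mixed norms along the scheme follows \cite{chen}, sampling by leverage scores follows \cite{cbsw}, and the treatment of noise follows \cite{candesplan}. The new ingredients are the bounds on the cross-convolution null space (Lemmas~\ref{lem:generic} and~\ref{lem:det}) and a norm that contracts under sampling shared by all channels (Lemma~\ref{lem:step}).

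\section{Convex Methods for Subsampled Blind Deconvolution}

This section states the problem, recalls the cross-convolution relations, and describes the estimator. We write $|\cdot|$ for the Euclidean norm, and $\norm{\cdot}$, $\norm{\cdot}_\F$, $\norm{\cdot}_*$ for the spectral, Frobenius, and nuclear norms. Matrices carry the Frobenius inner product.

\subsection{Problem formulation}

Let $G=(\Z/n\Z)^d$ and $L=n^d$. Functions on $G$ are also regarded as periodic functions on $\Z^d$. Put $B_j=\{k\in\Z^d:\norm{k}_\infty\le j\}$. The unknowns are a source $x\in\C^G$ and $M\ge2$ filters $h_1,\dots,h_M$ supported on $B_b$, where $b\ge1$ and $K:=|B_b|\le L$. The outputs are
\[
y_m[\omega]=(h_m\circledast x)[\omega]=\sum_{k\in B_b}h_m[k]\,x[\omega-k],\qquad \omega\in G.
\]
The image and the sensitivities are
\[
\rho(t)=\sum_{\omega\in G}x[\omega]e^{2\pi i\langle\omega,t\rangle/n},\qquad
s_m(t)=\sum_{k\in B_b}h_m[k]e^{2\pi i\langle k,t\rangle/n},\qquad t\in G,
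\]
so $y_m$ lists the Fourier coefficients of the coil image $s_m\rho$. We write $s(t)=(s_1(t),\dots,s_M(t))^\top$.

Let $y\in\C^{L\times M}$ have columns $y_m$. For any $z\in\C^{L\times M}$, a Greek subscript denotes a row: $z_\omega=e_\omega^*z$. We observe
\[
\widetilde y_\omega=y_\omega+\eta_\omega,\qquad \omega\in\Omega\subset G,
\]
where $\eta$ is noise. The goal is to recover $y$, or equivalently all the coil images. Remark~\ref{rem:separate} explains how to separate $\rho$ from $s$ afterwards.

\subsection{Cross-convolution relations}

Since convolution commutes,
\begin{equation}\label{eq:cross}
h_{m'}\circledast y_m-h_m\circledast y_{m'}=0\qquad\text{for all } m,m'.
\end{equation}
To express this as a rank condition, fix a window $B_w$ with $w\ge b$ and $2w+1\le n$, and set
\[
N=|B_w|,\qquad R=|B_{w+b}|.
\]
Let $S_k$ be the shift $S_ke_\omega=e_{\omega+k}$ on $\C^G$. View $\C^{MN}$ as the space of banks of $M$ filters supported on $B_w$, and let $E_k\in\C^{MN\times M}$ place a vector at tap $k$. Define $\cH:\C^{L\times M}\to\C^{L\times MN}$, with its adjoint, by
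\[
\cH(z)=\frac1{\sqrt N}\sum_{k\in B_w}S_kzE_k^*,\qquad
\cH^*(Z)=\frac1{\sqrt N}\sum_{k\in B_w}S_k^*ZE_k .
\]
Then $\cH^*\cH$ is the identity. For a filter bank $f$ we have $\cH(y)f=N^{-1/2}\sum_m f_m\circledast y_m$, so each relation \eqref{eq:cross} is a null vector of $\cH(y)$. More generally,
\begin{equation}\label{eq:factor}
\cH(y)=N^{-1/2}XT,\qquad X=[S_jx]_{j\in B_{w+b}}\in\C^{L\times R},\qquad Tf=\sum_{m=1}^Mf_m*h_m\in\C^{B_{w+b}},
\end{equation}
where $*$ is convolution on $\Z^d$. Hence $\cH(y)$ has rank at most $R$. It annihilates $\ker T$, a space that contains the relations \eqref{eq:cross} and does not depend on the source.

If each frequency is sampled independently with probability $p\le1/2$, then some translate of $B_b$ is fully sampled with probability at most $L2^{-K}$. Once $K\gg\log L$, not a single equation in \eqref{eq:cross} can be formed from the data.

\subsection{Completion of the cross-convolution matrix}

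Let $p_\omega>0$ be the probability that $\omega$ is sampled, and let $\delta\ge0$ be a noise level. The estimate $\widehat y$ is any solution of the semidefinite program
\begin{equation}\label{eq:prog}
\operatorname*{minimize}_{z\in\C^{L\times M}}\ \norm{\cH(z)}_*
\qquad\text{subject to}\qquad
\sum_{\omega\in\Omega}\frac{|z_\omega-\widetilde y_\omega|^2}{p_\omega}\le\delta^2 .
\end{equation}

Two quantities govern its success, one for each factor in \eqref{eq:factor}. The first depends only on the coils:
\begin{equation}\label{eq:nu}
\nu(h)=\max_{a\in\C^M,\ |a|=1}\ \frac1N\sum_{k\in B_w}\dist^2(E_ka,\ker T).
\end{equation}
This is the spectral norm of the $M\times M$ matrix $N^{-1}\sum_kE_k^*PE_k$, where $P$ projects onto $(\ker T)^\perp$. For $h\ne0$ the trace of that matrix is $\operatorname{rank}(T)/N\ge1$, so an argument that sees only the trace gives no undersampling.

The second depends only on the image. Let $P_X$ project onto the range of $X$, and define the leverage scores and their local sums by
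\[
\alpha(\omega)=|P_Xe_\omega|^2,\qquad \lambda(\omega)=\frac1N\sum_{j\in B_{3w}}\alpha(\omega+j).
\]
Because $|B_{3w}|\le3^dN$, every image satisfies
\begin{equation}\label{eq:sumlambda}
\sum_{\omega\in G}\lambda(\omega)\le3^dR .
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Non-asymptotic analysis}

Two assumptions are in force throughout.
\begin{itemize}
\item[(A1)] \textbf{Random sampling.} Each $\omega\in G$ belongs to $\Omega$ with probability $p_\omega$, independently of the other frequencies and of $x$ and $h$. We write $p_{\min}=\min_\omega p_\omega$.
\item[(A2)] \textbf{Bounded noise.} The noise is arbitrary subject to $\sum_{\omega\in\Omega}|\eta_\omega|^2/p_\omega\le\delta^2$. It may include the error made in modeling the sensitivities as band-limited.
\end{itemize}
Fix any $\gamma\ge1$. The letters $C,C_1,C_2$ denote constants that depend only on $\gamma$ and $d$. Each result concludes that every solution of \eqref{eq:prog} satisfies
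\begin{equation}\label{eq:error}
\norm{\widehat y-y}_\F\le C_2\sqrt{\frac{R\log(ML)}{p_{\min}}}\ \delta .
\end{equation}
In particular, $y$ is the unique solution when $\delta=0$.

The first theorem treats generic coils. Up to scale, its model is the law of the filters in the generic subspace model of \cite{lkr} when all channels have coefficient vectors of equal norm. The estimator does not need to know any subspace.

\begin{theorem}[Generic Coils]\label{thm:generic}
Let $x\in\C^G$ be arbitrary, let the taps $h_m[k]$ be independent $\mathcal{CN}(0,1)$ variables, and take $w=b$, so that $R\le2^dK$. If
\begin{equation}\label{eq:pgeneric}
p_\omega\ge\min\Big\{1,\ C_1\log^2(ML)\Big(\frac{\log^{d+1}(ML)}{\min\{M,K\}}+\lambda(\omega)\Big)\Big\}\qquad\text{for all }\omega,
\end{equation}
then \eqref{eq:error} holds with probability at least $1-2(ML)^{-\gamma}$. For the smallest probabilities allowed by \eqref{eq:pgeneric},
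\[
\E|\Omega|\le C\log^{d+3}(ML)\Big(\frac L{\min\{M,K\}}+K\Big).
\]
\end{theorem}

The second theorem has no randomness in the coils. Suppose that $s(t)\neq0$ for every $t\in G$, and define
\[
\chi=\frac{\max_{t\in G}|s(t)|^2}{\min_{t\in G}|s(t)|^2},\qquad
\nu_0=\Big\lVert\frac1L\sum_{t\in G}\frac{s(t)s(t)^*}{|s(t)|^2}\Big\rVert,\qquad
Q=\lceil\chi\log(e/\nu_0)\rceil .
\]
The matrix in the middle has trace one, so $1/M\le\nu_0\le1$. One may read $1/\nu_0$ as the effective number of coils.

\begin{theorem}[Deterministic Coils]\label{thm:det}
Let $x$ be arbitrary, and let $h$ be any filters with $s(t)\ne0$ on $G$. Take $w=\lceil2dQb/\nu_0\rceil$ and suppose that $2w+1\le n$. Then $R\le(4dQ/\nu_0)^dK$. If
\begin{equation}\label{eq:pdet}
p_\omega\ge\min\big\{1,\ C_1\log^2(ML)\,(\nu_0+\lambda(\omega))\big\}\qquad\text{for all }\omega,
\end{equation}
then \eqref{eq:error} holds with probability at least $1-(ML)^{-\gamma}$. For the smallest probabilities allowed by \eqref{eq:pdet}, $\E|\Omega|\le C\log^2(ML)\,(\nu_0L+R)$.
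\end{theorem}

The term $\lambda(\omega)$ asks for denser sampling where the image has large leverage. Some dependence on the image is unavoidable: if $x=e_0$, then $y_m=h_m$, and every frequency in $B_b$ must be measured.

Uniform sampling needs only a mild condition. Suppose that $2(w+b)+1\le n$ and $|\rho(t)|\ge\theta|x|$ for all $t$. (By Parseval, $|x|$ is the root mean square of $\rho$.) Then $X^*X\succeq\theta^2|x|^2I$, and so
\[
\alpha(\omega)\le\frac{1}{\theta^2|x|^2}\sum_{j\in B_{w+b}}|x[\omega-j]|^2 .
\]
For such images the term $\lambda$ costs nothing, provided that no translate of $B_{w+b}$ holds more than a fraction $\theta^2/M$ of the energy. If the pixels carry random signs, an idealization of spread spectrum acquisition \cite{puy}, then no condition is needed at all.

\begin{corollary}[Uniform Sampling]\label{cor:uniform}
Let $\rho(t)=\varepsilon_t\rho_0(t)$, where $\rho_0$ is arbitrary and the $\varepsilon_t$ are independent uniform signs. Let $p_\omega=p$ for all $\omega$. Then \eqref{eq:error} holds with probability at least $1-3(ML)^{-\gamma}$ in the setting of Theorem~\ref{thm:generic} if
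\[
p\ge C\log^{d+3}(ML)\Big(\frac1{\min\{M,K\}}+\frac KL\Big),
\]
and in the setting of Theorem~\ref{thm:det} if $p\ge C\log^3(ML)\,(\nu_0+R/L)$.
\end{corollary}

Dimension counting shows that these rates are close to optimal, whatever the method and the sampling set.

\begin{proposition}\label{prop:lower}
Let $\Omega\subset G$ be any set, and suppose that $s(t)\ne0$ on $G$.
\begin{enumerate}
\item[(i)] If $|\Omega|<L/\min\{M,K\}$, then the samples do not determine $y$, even when $h$ is known.
\item[(ii)] If $|\Omega|<K$ and $\rho$ has no zeros, then the samples do not determine $y$, even when $x$ is known.
\item[(iii)] Let $A$ map an image to its samples, for known sensitivities normalized to $s(t)/|s(t)|$. If $\Omega\neq\emptyset$, the squared condition number of $A$ is at least $\nu_0L/|\Omega|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The row $y_\omega$ is obtained by applying a $K\times M$ matrix to $K$ entries of $x$. So the linear map $x\mapsto(y_\omega)_{\omega\in\Omega}$ has rank at most $|\Omega|\min\{M,K\}<L$. A nonzero element of its kernel has nonzero outputs, because $s$ has no zeros.

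(ii) Some $h'\ne0$ supported on $B_b$ has $h'\circledast x=0$ on $\Omega$. Since $\rho$ has no zeros, $h'\circledast x\ne0$. Adding $h'$ to $h_1$ changes $y$ but not the samples.

(iii) With the unitary Fourier transform, the $M$ rows of $A$ that belong to one frequency have the Gram matrix in the definition of $\nu_0$. Hence $\norm A^2\ge\nu_0$ and $\norm A_\F^2=|\Omega|$. The second fact gives $\lambda_{\min}(A^*A)\le|\Omega|/L$.
\end{proof}

\begin{remark}\label{rem:separate}
Once $y$ is complete, the cross-convolution method separates the image from the coils. Consider Theorem~\ref{thm:generic} with $\delta=0$, and suppose that $X$ has full column rank. If filters $v_m$ supported on $B_b$ satisfy $v_{m'}\circledast y_m=v_m\circledast y_{m'}$, then $v_{m'}*h_m=v_m*h_{m'}$. Regard the filters as polynomials of degree at most $2b$ in each variable. Almost surely $h_1$ and $h_2$ are coprime and of full degree in each variable. So $v_1=ch_1$ for a scalar $c$, and then $v=ch$. This determines $s$, and hence $\rho$, up to a scalar.
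\end{remark}

\subsection{Proof of main results}

Both theorems follow from one proposition, in which the coils enter only through \eqref{eq:nu}.

\begin{proposition}\label{prop:main}
Fix $x$ and $h$, let $\nu\ge\max\{\nu(h),1/M\}$, and put $\beta(\omega)=\nu+\lambda(\omega)$. If
\[
p_\omega\ge\min\{1,\ C\log^2(ML)\,\beta(\omega)\}\qquad\text{for all }\omega,
\]
then \eqref{eq:error} holds with probability at least $1-(ML)^{-\gamma}$.
\end{proposition}

\begin{proof}
Let $U\Sigma V^*$ be a compact singular value decomposition of $\cH(y)$. Put $Z_0=UV^*$, $P_U=UU^*$, and $P_V=VV^*$. By \eqref{eq:factor}, the range of $U$ lies in that of $X$, and the range of $V$ is orthogonal to $\ker T$. Therefore
\begin{equation}\label{eq:coh}
|P_Ue_\omega|^2\le\alpha(\omega),\qquad \sum_{k\in B_w}|P_VE_ka|^2\le N\nu|a|^2\quad(a\in\C^M).
\end{equation}
Let $\cP Z=P_UZ+ZP_V-P_UZP_V$ be the orthogonal projection onto the tangent space. Its complement is $\cP^\perp Z=(I-P_U)Z(I-P_V)$.

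Call a random matrix $D=\diag(\xi_\omega)_{\omega\in G}$ \emph{$\Theta$-admissible} if the $\xi_\omega$ are independent, real, and centered, and
\[
|\xi_\omega|\le\frac1{\Theta\beta(\omega)},\qquad \E\,\xi_\omega^2\le\frac1{\Theta\beta(\omega)} .
\]
It acts on $\C^{L\times M}$ by left multiplication. If a set $\Omega'$ contains each $\omega$ independently with probability $q_\omega\ge\min\{1,\Theta\beta(\omega)\}$, then $\xi_\omega=1-\mathbf 1_{\omega\in\Omega'}/q_\omega$ is $\Theta$-admissible. (When $q_\omega=1$ we have $\xi_\omega=0$.) Set
\[
\epsilon=\frac1{4+2\cdot3^{d/2}}\le\frac14,\qquad \zeta=10(ML)^2\exp(-\epsilon^2\Theta/3).
\]

We measure $z\in\C^{L\times M}$ in the norm $\tn z=\max\{n_1(z),n_2(z),n_3(z)\}$, where
\[
n_1(z)=\frac{\norm z}{\sqrt{N\nu}},\qquad
n_2(z)=\max_{\omega}\Big(\frac1N\sum_{k\in B_w}\frac{|z_{\omega+k}|^2}{\beta(\omega+k)}\Big)^{1/2},\qquad
n_3(z)=\max_\omega\frac{|z_\omega|}{\sqrt{N\nu\beta(\omega)}} .
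\]
The first part limits the energy in any one combination of coils, the second limits the energy in any one window, and the third limits it at any one frequency. The next three lemmas are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:norms}
Let $Z\in\C^{L\times MN}$ and $z=\cH^*(Z)$. If $Z=P_UZ$, then $n_2(z)\le\norm Z$. If $Z=ZP_V$, then $n_1(z)\le\norm Z$. If both hold, then $\tn z\le\norm Z$.
\end{lemma}

\begin{lemma}\label{lem:tangent}
If $D$ is $\Theta$-admissible, then with probability at least $1-\zeta$ the map $\cP\cH D\cH^*\cP$ has operator norm at most $1/2$ with respect to $\norm\cdot_\F$.
\end{lemma}

\begin{lemma}\label{lem:step}
Fix $z\in\C^{L\times M}$, let $D$ be $\Theta$-admissible, and put $F=\cH(Dz)$. With probability at least $1-\zeta$,
\[
\norm F\le\epsilon\tn z\qquad\text{and}\qquad\tn{\cH^*(\cP F)}\le\tfrac12\tn z .
\]
\end{lemma}

\noindent\textbf{Dual certificate.} Let $J=\lceil\log_2(8ML)\rceil\le4\log(ML)$, and define $q_\omega$ by $(1-q_\omega)^J=1-p_\omega$. Then $q_\omega\ge p_\omega/J$, and $q_\omega=1$ when $p_\omega=1$. We may realize $\Omega$ as the union of independent sets $\Omega_1,\dots,\Omega_J$, each drawn with probabilities $q_\omega$. The matrices
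\[
D=I-\diag(\mathbf 1_{\omega\in\Omega}/p_\omega),\qquad D_j=I-\diag(\mathbf 1_{\omega\in\Omega_j}/q_\omega)
\]
are $\Theta$-admissible with $\Theta=\frac C4\log(ML)$. We take $C$ so large that $(2J+1)\zeta\le(ML)^{-\gamma}$.

For $j=1,\dots,J$ define
\[
z^{(j-1)}=\cH^*(Z_{j-1}),\qquad F_j=\cH(D_jz^{(j-1)}),\qquad Z_j=\cP F_j,
\]
and put $Y=\sum_{j=1}^J(Z_{j-1}-F_j)$. Note that $z^{(j-1)}$ is independent of $D_j$. Except with probability $(ML)^{-\gamma}$, Lemma~\ref{lem:tangent} holds for $D$ and for every $D_j$, and Lemma~\ref{lem:step} holds for every pair $(z^{(j-1)},D_j)$. We work on this event.

Lemma~\ref{lem:norms} gives $\tn{z^{(0)}}\le1$. By induction,
\[
\norm{F_j}\le\epsilon\,2^{1-j},\qquad \norm{Z_j}_\F\le2^{-j}\norm{Z_0}_\F\le2^{-j}\sqrt{\min\{R,L\}} .
\]
We have $\cP Y=Z_0-Z_J$ and $\cP^\perp Y=-\sum_j\cP^\perp F_j$. Since $p_{\min}\ge1/M$, it follows that
\begin{equation}\label{eq:cert}
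Z_0=Y-\cP^\perp Y+Z_J,\qquad \norm{\cP^\perp Y}\le\frac12,\qquad \norm{Z_J}_\F\le\frac{\sqrt{p_{\min}}}8 .
\end{equation}

The matrix $g=\cH^*(Y)=\sum_j(I-D_j)z^{(j-1)}$ has nonzero rows only in $\Omega$. Its $j$th summand satisfies
\[
\sum_{\omega\in\Omega_j}\frac{p_\omega}{q_\omega^2}|z^{(j-1)}_\omega|^2
\le J\big\langle z^{(j-1)},(I-D_j)z^{(j-1)}\big\rangle\le\frac{3J}2\norm{Z_{j-1}}_\F^2,
\]
where the last step uses Lemma~\ref{lem:tangent} and $Z_{j-1}=\cP Z_{j-1}$. The triangle inequality now gives
\begin{equation}\label{eq:g}
\Big(\sum_{\omega\in\Omega}p_\omega|g_\omega|^2\Big)^{1/2}\le\sqrt{6JR}.
\end{equation}

\noindent\textbf{Error bound.} Let $u=\widehat y-y$ and $\Delta=\cH(u)$. Both $y$ and $\widehat y$ are feasible, so $\sum_{\omega\in\Omega}|u_\omega|^2/p_\omega\le4\delta^2$. The operator
\[
\cB=I-\cH D\cH^*=(I-\cH\cH^*)+\cH(I-D)\cH^*
\]
is positive semidefinite and has norm at most $1/p_{\min}$. Moreover $\langle\Delta,\cB\Delta\rangle\le4\delta^2$, and Lemma~\ref{lem:tangent} gives $\langle\cP\Delta,\cB\cP\Delta\rangle\ge\frac12\norm{\cP\Delta}_\F^2$. Applying the triangle inequality to $\cB^{1/2}\cP\Delta=\cB^{1/2}\Delta-\cB^{1/2}\cP^\perp\Delta$, we get
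\begin{equation}\label{eq:inj}
\norm{\cP\Delta}_\F\le2\sqrt2\,\delta+\sqrt{2/p_{\min}}\,\norm{\cP^\perp\Delta}_\F .
\end{equation}

Optimality of $\widehat y$ and the subgradient inequality for the nuclear norm give
\[
0\ge\norm{\cH(y)+\Delta}_*-\norm{\cH(y)}_*\ge\operatorname{Re}\langle Z_0,\Delta\rangle+\norm{\cP^\perp\Delta}_* .
\]
By \eqref{eq:g}, $|\langle Y,\Delta\rangle|=|\langle g,u\rangle|\le2\delta\sqrt{6JR}$. Inserting \eqref{eq:cert} and then \eqref{eq:inj} yields
\[
\frac12\norm{\cP^\perp\Delta}_*\le2\delta\sqrt{6JR}+\frac{\sqrt{p_{\min}}}8\norm{\cP\Delta}_\F
\le2\delta\sqrt{6JR}+\frac\delta2+\frac14\norm{\cP^\perp\Delta}_* .
\]
Thus $\norm{\cP^\perp\Delta}_\F\le22\,\delta\sqrt{JR}$. A second use of \eqref{eq:inj} gives $\norm u_\F=\norm\Delta_\F\le60\,\delta\sqrt{JR/p_{\min}}$, which is \eqref{eq:error}.
\end{proof}

It remains to bound $\nu(h)$ in the two models, and $\alpha$ under random signs.

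\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The following lemma is proved in Section~\ref{sec:generic}.

\begin{lemma}\label{lem:generic}
In the setting of Theorem~\ref{thm:generic}, with probability at least $1-(ML)^{-\gamma}$,
\[
\nu(h)\le\frac{C\log^{d+1}(ML)}{\min\{M,K\}} .
\]
\end{lemma}

Condition on $h$ and apply Proposition~\ref{prop:main} with $\nu$ equal to the right-hand side. The bound on $\E|\Omega|$ follows from \eqref{eq:sumlambda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The following lemma is proved in Section~\ref{sec:det}.

\begin{lemma}\label{lem:det}
In the setting of Theorem~\ref{thm:det}, $\nu(h)\le3\nu_0$.
\end{lemma}

Apply Proposition~\ref{prop:main} with $\nu=3\nu_0$. The bound on $R$ follows from $2(w+b)+1\le(2b+1)(2dQ/\nu_0+2)$, and the bound on $\E|\Omega|$ from \eqref{eq:sumlambda}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
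Let $P_0$ project onto the span of the functions $\rho_0(t)e^{2\pi i\langle j,t\rangle/n}$, $j\in B_{w+b}$. The unitary map $x\mapsto L^{-1/2}\rho$ sends the range of $X$ to $\diag(\varepsilon)\operatorname{range}(P_0)$. It sends $e_\omega$ to a vector $\phi_\omega$ whose entries have modulus $L^{-1/2}$. Hence $\alpha(\omega)=|A\varepsilon|^2$ with $A=P_0\diag(\phi_\omega)$, where $\norm A_\F^2\le R/L$ and $\norm A^2\le1/L$.

By Lemma~\ref{lem:standard}(ii) and a union bound, $\max_\omega\alpha(\omega)\le CR\log(ML)/L$ except with probability $(ML)^{-\gamma}$. Since $\lambda\le3^d\max_\omega\alpha(\omega)$, the two theorems apply conditionally on the signs.
\end{proof}

\section{Proof of Key Lemmas}\label{sec:lemmas}

The random sums that arise from sampling are all handled by one form of the matrix Bernstein inequality. Call a family $(A_\omega)_{\omega\in G}$ of fixed $d_1\times d_2$ matrices \emph{$c$-bounded} if
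\[
\norm{A_\omega}\le c\,\beta(\omega)\ \text{ for all }\omega,\qquad
\Big\lVert\sum_\omega\frac{A_\omega A_\omega^*}{\beta(\omega)}\Big\rVert\le c^2,\qquad
\Big\lVert\sum_\omega\frac{A_\omega^*A_\omega}{\beta(\omega)}\Big\rVert\le c^2 .
\]
For vectors, the last two conditions follow from $\sum_\omega|A_\omega|^2/\beta(\omega)\le c^2$. If $\diag(\xi_\omega)$ is $\Theta$-admissible, Lemma~\ref{lem:bernstein}(ii) with $v=c^2/\Theta$ and $B=c/\Theta$ gives
\begin{equation}\label{eq:bern}
\mathbb P\Big(\Big\lVert\sum_\omega\xi_\omega A_\omega\Big\rVert>\epsilon c\Big)\le(d_1+d_2)\exp(-\epsilon^2\Theta/3).
\end{equation}

We also record how the two sides of the tangent space act on the data. On the column side,
\[
\cH^*(P_U\cH(z))=\Gamma z,\qquad \Gamma=\frac1N\sum_{k\in B_w}S_k^*P_US_k .
\]
We have $0\preceq\Gamma\preceq I$, and $\Gamma_{\omega\omega}\le\lambda(\omega)$ by \eqref{eq:coh}. Consequently
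\begin{equation}\label{eq:Gamma}
|\Gamma e_\omega|^2\le\beta(\omega),\qquad |\Gamma_{\tau\omega}|^2\le\beta(\tau)\beta(\omega).
\end{equation}

On the row side, let $\cV(z)=\cH^*(\cH(z)P_V)$. This is a self-adjoint operator on $\C^{L\times M}$ with $0\preceq\cV\preceq I$. Let $I_\omega$ send a row vector $g\in\C^{1\times M}$ to $e_\omega g$. Then
\begin{equation}\label{eq:single}
\cH(I_\omega g)=\frac1{\sqrt N}\sum_{k\in B_w}e_{\omega+k}\,gE_k^*,
\end{equation}
and the indices $\omega+k$ are distinct because $2w+1\le n$. So \eqref{eq:coh} gives
\[
\langle I_\omega g,\cV I_\omega g\rangle=\norm{\cH(I_\omega g)P_V}_\F^2=\frac1N\sum_{k\in B_w}|gE_k^*P_V|^2\le\nu|g|^2 .
\]
In other words $\norm{\cV^{1/2}I_\omega}\le\sqrt\nu$. Also, $\cH(I_\omega g)P_V$ has nonzero rows only in $\omega+B_w$. Therefore
\begin{equation}\label{eq:V}
\norm{\cV I_\omega}\le\sqrt\nu,\qquad \norm{I_\tau^*\cV I_\omega}\le\nu,\qquad I_\tau^*\cV I_\omega=0\ \text{ unless }\tau\in\omega+B_{2w}.
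\end{equation}

\subsection{Proof of Lemma~\ref{lem:norms}}

We may assume $\norm Z\le1$. The rows of $z$ are $z_\tau=N^{-1/2}\sum_{k\in B_w}e_{\tau+k}^*ZE_k$.

Suppose that $Z=P_UZ$, so that $|e_\tau^*Z|^2\le\alpha(\tau)$. Fix $\omega$ and put $A=\sum_{j\in B_{2w}}\alpha(\omega+j)$. Apply the Cauchy--Schwarz inequality and group the terms by $j=k+k'$:
\[
\sum_{k'\in B_w}|z_{\omega+k'}|^2\le\sum_{k,k'\in B_w}|e_{\omega+k'+k}^*ZE_k|^2\le\sum_{j\in B_{2w}}|e_{\omega+j}^*Z|^2\le A .
\]
For $k'\in B_w$ we have $B_{2w}\subset k'+B_{3w}$, so $\beta(\omega+k')\ge A/N$. Hence $n_2(z)\le1$.

Suppose that $Z=ZP_V$. For a unit vector $a\in\C^M$, \eqref{eq:coh} gives
\[
|za|\le N^{-1/2}\sum_{k\in B_w}|P_VE_ka|\le\sqrt{N\nu},
\]
so $n_1(z)\le1$. If both identities hold, then also
\[
|z_\omega a|\le N^{-1/2}\sum_{k\in B_w}\sqrt{\alpha(\omega+k)}\,|P_VE_ka|\le N^{-1/2}\sqrt{N\lambda(\omega)}\sqrt{N\nu},
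\]
so $n_3(z)\le1$. \qed

\subsection{Proof of Lemma~\ref{lem:tangent}}

The map in question is $\sum_\omega\xi_\omega A_\omega$, where $A_\omega=(\cP\cH I_\omega)(\cP\cH I_\omega)^*\succeq0$. For a unit row vector $g$,
\[
\norm{\cP\cH(I_\omega g)}_\F^2\le\norm{P_U\cH(I_\omega g)}_\F^2+\norm{\cH(I_\omega g)P_V}_\F^2\le\Gamma_{\omega\omega}+\nu\le\beta(\omega).
\]
So $\norm{A_\omega}\le\beta(\omega)$, and $\sum_\omega A_\omega^2/\beta(\omega)\preceq\sum_\omega A_\omega=\cP\cH\cH^*\cP\preceq I$. The family is $1$-bounded and acts on a space of dimension $LMN\le(ML)^2$. The claim follows from \eqref{eq:bern}. \qed

\subsection{Proof of Lemma~\ref{lem:step}}

By homogeneity, assume $\tn z\le1$. Then
\begin{equation}\label{eq:hyp}
z^*z\preceq N\nu I,\qquad |z_\omega|\le\sqrt{N\nu\beta(\omega)}\le\sqrt N\,\beta(\omega),\qquad
\sum_{\omega\in\tau+B_{3w}}\frac{|z_\omega|^2}{\beta(\omega)}\le3^dN .
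\end{equation}
The last sum runs over distinct elements of $G$, and the bound holds for every $\tau$ because $3^d$ translates of $B_w$ cover $B_{3w}$.

We will use \eqref{eq:bern} a total of $3L+2$ times, always with $d_1+d_2\le2ML$. All the resulting bounds therefore hold together with probability at least $1-\zeta$.

\medskip\noindent\textbf{Spectral norm.} Write $F=\sum_\omega\xi_\omega A_\omega$ with $A_\omega=\cH(I_\omega z_\omega)$. By \eqref{eq:single},
\[
A_\omega A_\omega^*=\frac{|z_\omega|^2}N\sum_{k\in B_w}e_{\omega+k}e_{\omega+k}^*,\qquad
A_\omega^*A_\omega=\frac1N\sum_{k\in B_w}E_kz_\omega^*z_\omega E_k^* .
\]
Thus $\norm{A_\omega}=|z_\omega|/\sqrt N\le\beta(\omega)$. The matrix $\sum_\omega A_\omega A_\omega^*/\beta(\omega)$ is diagonal, with entries at most $n_2(z)^2\le1$. Since $\beta\ge\nu$, the matrix $\sum_\omega A_\omega^*A_\omega/\beta(\omega)$ has norm at most $\norm z^2/(N\nu)\le1$. The family is $1$-bounded, so $\norm F\le\epsilon$.

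Now decompose $\cH^*(\cP F)=z^U+z^V-z^{UV}$, where
\[
z^U=\cH^*(P_UF)=\Gamma Dz,\qquad z^V=\cH^*(FP_V)=\cV(Dz),\qquad z^{UV}=\cH^*(P_UFP_V).
\]
Lemma~\ref{lem:norms} and $\norm F\le\epsilon$ show that $\tn{z^{UV}}$, $n_2(z^U)$, and $n_1(z^V)$ are each at most $\epsilon$. Four quantities remain.

\medskip\noindent\textbf{Column portion.} We have $z^U=\sum_\omega\xi_\omega A_\omega$ with $A_\omega=\Gamma e_\omega z_\omega$. By \eqref{eq:Gamma} and \eqref{eq:hyp}, $\norm{A_\omega}\le\sqrt{N\nu}\,\beta(\omega)$, and
\[
\sum_\omega\frac{A_\omega A_\omega^*}{\beta(\omega)}=\Gamma\diag\Big(\frac{|z_\omega|^2}{\beta(\omega)}\Big)\Gamma\preceq N\nu I,\qquad
\sum_\omega\frac{A_\omega^*A_\omega}{\beta(\omega)}\preceq z^*z\preceq N\nu I .
\]
The family is $\sqrt{N\nu}$-bounded, so $n_1(z^U)\le\epsilon$.

Next fix $\tau$. The row $z^U_\tau$ equals $\sum_\omega\xi_\omega A_\omega$ with $A_\omega=\Gamma_{\tau\omega}z_\omega$. Here $|A_\omega|\le\sqrt{N\nu\beta(\tau)}\,\beta(\omega)$, and
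\[
\sum_\omega\frac{|A_\omega|^2}{\beta(\omega)}\le N\nu\,|\Gamma e_\tau|^2\le N\nu\beta(\tau).
\]
The family is $\sqrt{N\nu\beta(\tau)}$-bounded. Applying this for every $\tau$ gives $n_3(z^U)\le\epsilon$.

\medskip\noindent\textbf{Row portion.} Fix $\tau$, and stack the rows $z^V_{\tau+k}/\sqrt{\beta(\tau+k)}$, $k\in B_w$, into one vector. It equals $\sum_\omega\xi_\omega A_\omega$, where $A_\omega$ is the vector formed in the same way from $\cV I_\omega z_\omega$. By \eqref{eq:V}, $A_\omega=0$ unless $\omega\in\tau+B_{3w}$, and
\[
|A_\omega|\le\nu^{-1/2}\norm{\cV I_\omega z_\omega}_\F\le|z_\omega| .
\]
By \eqref{eq:hyp} the family is $\sqrt{3^dN}$-bounded. Applying this for every $\tau$ gives $n_2(z^V)\le3^{d/2}\epsilon$.

Finally, the single row $z^V_\tau$ equals $\sum_\omega\xi_\omega A_\omega$ with $A_\omega=I_\tau^*\cV I_\omega z_\omega$. By \eqref{eq:V}, $A_\omega=0$ unless $\omega\in\tau+B_{2w}$, and $|A_\omega|\le\nu|z_\omega|$. By \eqref{eq:hyp} the family is $\nu\sqrt{3^dN}$-bounded. Since $\nu\le\sqrt{\nu\beta(\tau)}$, we obtain $n_3(z^V)\le3^{d/2}\epsilon$.

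Adding the three portions gives $\tn{\cH^*(\cP F)}\le(2+3^{d/2})\epsilon=1/2$. \qed

\subsection{Proof of Lemma~\ref{lem:generic}}\label{sec:generic}

As in \cite{lkr}, we establish a spectral gap by comparing a random convolution matrix with its expectation. The rows of $T$ near the boundary of $B_{2b}$ contain few taps, so we rescale them first. This does not change $\ker T$.

For $j\in B_{2b}$, let $c_j=\prod_{l=1}^d(2b+1-|j_l|)$ be the number of ways to write $j$ as a sum of two elements of $B_b$. Then
\begin{equation}\label{eq:kappa}
\sum_{j\in B_{2b}}\frac1{c_j}\le\big(2+2\log(2b+1)\big)^d\le\kappa:=\big(2\log(eK)\big)^d .
\end{equation}
Always $\nu(h)\le1$, and $\kappa\le(4\log(ML))^d$. So the lemma is trivial unless $M\ge C\kappa\log(ML)$ for a large constant $C$, which we now assume.

Put $\widetilde T=\diag(c_j^{-1/2})\,T$. The columns of $\widetilde T$ that belong to coil $m$ form the matrix
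\[
\widetilde T_m=\sum_{i\in B_b}h_m[i]A_i,\qquad A_ie_k=c_{k+i}^{-1/2}e_{k+i}\quad(k\in B_b).
\]
By the definition of $c_j$ we have $\sum_iA_iA_i^*=I$, and \eqref{eq:kappa} gives $\sum_iA_i^*A_i\preceq\kappa I$. By Lemma~\ref{lem:expect}, the independent matrices $W_m=I-\widetilde T_m\widetilde T_m^*$ satisfy $\E W_m=0$ and $\E W_m^2\preceq\kappa I$. They also satisfy $W_m\preceq I$. Lemma~\ref{lem:bernstein}(i) with $u=M/2$ shows that
\[
\widetilde T\widetilde T^*=MI-\sum_mW_m\succeq\frac M2I
\]
except with probability $R\exp(-M/(10\kappa))$. On this event the projection onto $(\ker T)^\perp$ satisfies
\[
P=\widetilde T^*(\widetilde T\widetilde T^*)^{-1}\widetilde T\preceq\frac2M\widetilde T^*\widetilde T .
\]

Let $H\in\C^{K\times M}$ have columns $h_m$. For a unit vector $a$, the vector $TE_ka$ is the filter $Ha$ shifted by $k$. Therefore
\[
\sum_{k\in B_b}|PE_ka|^2\le\frac2M\sum_{i\in B_b}|(Ha)[i]|^2\sum_{k\in B_b}\frac1{c_{k+i}}\le\frac{2\kappa}M\norm H^2 .
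\]
By Lemma~\ref{lem:standard}(i), $\norm H^2\le2(\sqrt K+2\sqrt M)^2\le10(K+M)$ except with probability $2e^{-M/2}$. Since $N=K$,
\[
\nu(h)\le\frac{20\kappa(K+M)}{MK}\le\frac{40\kappa}{\min\{M,K\}} .
\]
Our assumption on $M$ makes the two exceptional probabilities sum to at most $(ML)^{-\gamma}$. \qed

\subsection{Proof of Lemma~\ref{lem:det}}\label{sec:det}

Here we assemble a null vector near $E_ka$ directly from the relations \eqref{eq:cross}. Let $\sigma(t)=|s(t)|^2$ and $\sigma_+=\max_{t\in G}\sigma(t)$. Fix a unit vector $a\in\C^M$, and define the trigonometric polynomials
\[
\varphi=\frac1{\sigma_+}\sum_{i=0}^{Q-1}\Big(1-\frac\sigma{\sigma_+}\Big)^i,\qquad
\psi=\sum_{m,m'=1}^Ma_m\overline{s_{m'}}\,\big(s_{m'}e_m-s_me_{m'}\big)=\sigma a-\overline s\,s^\top a .
\]
Each term $s_{m'}e_m-s_me_{m'}$ is the transform of one relation \eqref{eq:cross}, so $s^\top\psi=0$ identically. The product $\varphi\psi$ has its frequencies in $B_{2Qb}$.

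Suppose that $\norm k_\infty\le w-2Qb$. Then the coefficients of $e^{2\pi i\langle k,t\rangle/n}\varphi(t)\psi(t)$ form a filter bank $f$ supported on $B_w$, and $f\in\ker T$. For $t\in G$, let $\Pi(t)=\overline{s(t)}s(t)^\top/\sigma(t)$, which is an orthogonal projection, and let $\theta(t)=(1-\sigma(t)/\sigma_+)^Q$. Since $\varphi\sigma=1-\theta$,
\[
a-\varphi\psi=\Pi a+\theta\,(I-\Pi)a,\qquad 0\le\theta\le e^{-Q/\chi}\le\nu_0 .
\]
Parseval's identity on $G$ applies because $2w+1\le n$. It gives
\[
\dist^2(E_ka,\ker T)\le|E_ka-f|^2\le\frac1L\sum_{t\in G}\big(a^*\Pi(t)a+\theta(t)^2\big)\le2\nu_0 .
\]

For the remaining $k\in B_w$ we bound the squared distance by $1$. They make up a fraction at most $4dQb/(2w+1)\le\nu_0$ of $B_w$. Averaging over $k$ gives $\nu(h)\le3\nu_0$. \qed

\section{Conclusion}

We treated calibrationless parallel imaging as multichannel blind deconvolution with missing outputs. The cross-convolution relations cannot be evaluated on randomly sampled data, but they shape the null space of a structured matrix enough for nuclear norm minimization to complete it. For generic coils this determines the number of frequencies needed, up to a polylogarithmic factor. For arbitrary coils at high resolution, it matches up to logarithms the rate that a well-conditioned reconstruction with known sensitivities requires.

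The results have limits. Because of the constants and logarithms, they say nothing about arrays with only a few coils. We do not claim that the noise amplification in \eqref{eq:error} is optimal. The analysis does not cover deterministic sampling patterns or the faster nonconvex algorithms used in practice.

\appendix
\section{Toolbox}

\begin{lemma}[{Matrix Bernstein \cite[Theorems 1.4 and 1.6]{tropp}}]\label{lem:bernstein}
Let $W_i$ be finitely many independent, centered random matrices, and let $u>0$.
\begin{enumerate}
\item[(i)] If the $W_i$ are Hermitian of size $d_1$, with $W_i\preceq BI$ and $\norm{\sum_i\E W_i^2}\le v$, then
\[
\mathbb P\Big(\lambda_{\max}\Big(\sum_iW_i\Big)\ge u\Big)\le d_1\exp\Big(\frac{-u^2/2}{v+Bu/3}\Big).
\]
\item[(ii)] If the $W_i$ have size $d_1\times d_2$, with $\norm{W_i}\le B$, and both $\norm{\sum_i\E W_iW_i^*}$ and $\norm{\sum_i\E W_i^*W_i}$ are at most $v$, then
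\[
\mathbb P\Big(\Big\lVert\sum_iW_i\Big\rVert\ge u\Big)\le(d_1+d_2)\exp\Big(\frac{-u^2/2}{v+Bu/3}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:standard}
Let $u>0$.
\begin{enumerate}
\item[(i)] If $H\in\C^{K\times M}$ has independent $\mathcal{CN}(0,1)$ entries, then $\norm H\le\sqrt2(\sqrt K+\sqrt M+u)$ with probability at least $1-2e^{-u^2/2}$.
\item[(ii)] If $A$ is a fixed complex matrix and $\varepsilon$ is a vector of independent uniform signs, then $|A\varepsilon|\le\norm A_\F+u\norm A$ with probability at least $1-2e^{-cu^2}$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{lemma}

Part (i) is \cite[Theorem II.13]{ds} applied to the real and imaginary parts of $H$. Part (ii) is \cite[Theorem 2.1]{rv} applied to the real matrix obtained by stacking the real and imaginary parts of $A$.

\section{Expectations}

\begin{lemma}\label{lem:expect}
Let $A=\sum_ig_iA_i$, where the $g_i$ are independent $\mathcal{CN}(0,1)$ variables, $\sum_iA_iA_i^*=I$, and $\sum_iA_i^*A_i\preceq\kappa I$. Then $\E[AA^*]=I$ and $\E[(I-AA^*)^2]\preceq\kappa I$.
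\end{lemma}

\begin{proof}
The first claim follows from $\E[g_i\overline{g_j}]=\delta_{ij}$. Since $\E[g_i\overline{g_j}g_k\overline{g_l}]=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}$,
\[
\E[(AA^*)^2]=\Big(\sum_iA_iA_i^*\Big)^2+\sum_iA_i\Big(\sum_jA_j^*A_j\Big)A_i^*\preceq(1+\kappa)I .
\]
Subtracting $I$ gives the second claim.
\end{proof}

\end{document}
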